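\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pt}{\partial_t}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Wo}{{}_0\mathbb W}
\newcommand{\bS}{\mathbf S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\tS}{\widetilde S}
\newcommand{\tSig}{\widetilde\Sigma}

\begin{document}
\title[Plaque growth in a cylindrical domain]{Plaque growth in a cylindrical domain:
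an obstruction at the contact line and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R35; Secondary: 35Q30, 74F10, 74L15}
\keywords{Fluid-structure interaction, growth, contact line, maximal regularity, nonexistence}

\begin{abstract}
We revisit the local well-posedness theorem of Abels and Liu [arXiv:2112.12538] for plaque
growth in a cylindrical vessel with outflow conditions. The theorem cannot be proved as stated,
because it is false: no nonnegative, nonzero initial concentration admits a solution in the
asserted class. We prove a corrected theorem with the same domains, solution spaces and dependence
of the existence time on the data. In it the tangential velocity refers to the undeformed end
planes, and the outflow conditions are relaxed on an arbitrarily thin collar of the contact lines.
The proof doubles the cylinder to a ring without edges and needs no model problem with a corner.
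\end{abstract}
\maketitle

\section{Introduction}
We study the model of plaque growth of Yang--J\"ager--Neuss-Radu--Richter \cite{Yang}, in the
viscoelastic form given by Abels--Liu \cite{AL}. At time zero the vessel is a bounded domain
$\Omega=\Omega_f\cup\Sigma\cup\Omega_s\subset\R^3$, in which an interface $\Sigma$ separates the
fluid domain $\Omega_f$ from the solid domain $\Omega_s$. The vessel has two flat ends with outer
normals $\pm e_2$, whose union is $G=G_f\cup\partial\Sigma\cup G_s$, and an outer wall $S$. Thus
$\partial\Omega_f=\overline{G_f}\cup\Sigma$ and $\partial\Omega_s=\overline{G_s}\cup\Sigma\cup S$.
The surfaces $\Sigma$ and $S$ are of class $C^3$, have disjoint closures, and meet $G$
orthogonally along the $C^4$ contact lines $\Gamma=\partial\Sigma\cup\partial S$. The unit normal
$n$ points outwards on $\partial\Omega$ and into the solid on $\Sigma$, and $\jump u=u_s-u_f$.

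The domain moves with the velocity $v$. In each phase, the stress $\sigma$ and the cell
concentration $c$ obey
\begin{equation}\label{euler}
\rho(\pt+v\cdot\nabla)v=\Div\sigma,\qquad \Div v=\kappa c,\qquad
\pt c+\Div(cv)-D\Delta c=-\beta c .
\end{equation}
The density $\rho$, the diffusivity $D$ and the viscosity $\nu$ are positive constants in each
phase. The reaction rate $\beta$ and the growth rate $\kappa=\gamma\beta/\rho$ are positive
constants in the solid and zero in the fluid. The solid also carries a foam cell concentration
$c^*$ and a growth factor $g$, with
\begin{equation}\label{odes}
\pt c^*+\Div(c^*v)=\beta c,\qquad(\pt+v\cdot\nabla)g=\tfrac13\kappa cg,\qquad c^*(0)=0,\quad g(0)=1.
\end{equation}
Velocity, traction and diffusive flux are continuous across the interface, where the flux equals
$\zeta\jump c$ with $\zeta>0$. The wall $S$ is clamped, and no cells diffuse through the outer
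boundary. On the moving ends one imposes the \emph{outflow conditions}: the tangential velocity
and the normal stress vanish.

The main theorem of \cite{AL} asserts that this problem has a unique local solution in the maximal
$L^q$-regularity class, $q>5$. We show that it does not (Theorem \ref{thm:false}). In that class
the deformation gradient is continuous up to $\partial S$. There the clamping and the outflow
condition forbid any gain of volume, whereas the cells force one. The end conditions therefore
have to be changed, and Theorem \ref{thm:main} proves well-posedness after such a change. We do
not know whether the unchanged model is solvable in a weaker class. All references to statements
in \cite{AL} are to its arXiv version.

\subsection{Literature}
Abels--Liu treated the model in a smooth domain with a stress-free outer boundary in \cite{AL1},
and a quasi-stationary variant in \cite{AL3}. Our counterexample concerns only the cylindrical
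setting of \cite{AL}. We know of no later proof or correction of that result.

The proof in \cite{AL} follows Wilke \cite{Wilke}, who solved two-phase flow with a ninety-degree
contact angle by reflecting model problems in quarter- and half-spaces. Related results are due to
K\"ohne \cite{Koehne} for tubes with inflow and outflow, and to Watanabe \cite{Watanabe} for a free
surface. The parities we use for the outflow conditions are those of \cite{AL}. Reflecting a
finite cylinder to a periodic one is a known device, see e.g.\ Nau \cite{Nau}. Our removal of the
pressure by compactness is modelled on Farwig--Sohr \cite{FS}. The Lagrangian fixed-point scheme
is that of \cite{AL1,AL} and goes back to Solonnikov \cite{Sol}.

That corners constrain the divergence of a regular vector field is classical, see
Arnold--Scott--Vogelius \cite{ASV}. Our obstruction is a nonlinear instance of this fact.
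Recently, Dong--Huang--Li \cite{DHL} used weighted spaces to handle the singularities of a planar
Stokes--Lam\'e system whose interface meets the boundary.

\subsection{Main features}
We reflect the whole cylinder before localizing. The result is a ring with closed $C^{2,1}$
boundary and interface. To it we transfer the known theory for bounded domains without edges,
which is also an input of \cite{AL}, by compactness and a weak solution. This replaces the flat
and bent model problems of \cite{AL} and their Neumann series, the time regularity of the
pressure, the adapted partitions of unity, and both auxiliary transmission problems.

The reflection shows that the Stokes data must satisfy exactly four scalar first-order conditions
on $\Gamma$. We meet them by adding four unknown functions on $\Gamma$, which enter the end
conditions only on a thin collar in $G_s$. This is a mathematical repair, and we claim no physical
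meaning for it. In the nonlinear step we eliminate $g$ and $c^*$, and we stop the deformation at
time $T$ while keeping the time interval fixed. No linear estimate then has to be uniform in $T$.

\subsection{Outline}
Section \ref{sec:pre} states the nonlinear and linear results. Section \ref{sec:ring} solves the
linear problems on the ring, and Section \ref{sec:cyl} on the cylinder. Section \ref{sec:nonlin}
proves the two nonlinear theorems; the nonexistence proof is independent of the linear theory.
Appendix \ref{app:ext} treats the extension from the contact lines, and Appendix \ref{app:known}
states the three results on differential equations that we quote.

\section{Preliminaries}\label{sec:pre}
\subsection{Function spaces}
Throughout, $q>5$, $\dot\Omega=\Omega\setminus\Sigma$ and $\dot G=G\setminus\partial\Sigma$. We
write $u'=(u_1,u_3)$ and $\nabla'=(\partial_1,\partial_3)$, and identify $n$ with $n'$ on $\Gamma$.
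We omit the time interval $(0,T)$ from the notation and put
\[
\W^s(X)=W^{s/2}_q(L^q(X))\cap L^q(W^s_q(X)).
\]
A left subscript $0$ means that the extension by zero to $t<0$ has the same regularity. For $q>5$
and the exponents used below, this means vanishing at $t=0$. A \emph{face} of $\Omega_i$,
$i\in\{f,s\}$, is one of the surfaces $G_i,\Sigma,S$ in its boundary. We use the following
standard facts, see \cite{Amann} and \cite[Chapter II]{LSU}.
\begin{itemize}
\item[(F1)] $\W^2(\Omega_i)$ embeds into
$C^{1-5/(2q)}([0,T];C(\overline{\Omega_i}))\cap C^{1/2-5/(2q)}([0,T];C^1(\overline{\Omega_i}))$.
The map $u\mapsto u(0)\in W^{2-2/q}_q(\Omega_i)$ has a bounded right inverse.
\item[(F2)] Let $X$ be a face or a closed $C^{2,1}$ boundary component, and $u\in\W^2$. Then
$u|_X\in\W^{2-1/q}(X)$ and $\nabla u|_X\in\W^{1-1/q}(X)$. Each pair in
$\Wo^{2-1/q}(X)\times\Wo^{1-1/q}(X)$ equals $(u,\partial_nu)|_X$ for some $u\in\Wo^2$ supported
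near $X$, which depends linearly and boundedly on the pair. Restriction maps $\W^{1-1/q}(X)$
boundedly into $\W^{1-2/q}(\partial X)$.
\item[(F3)] Let $s\in\{1-1/q,\,1,\,2-1/q\}$. The odd reflection of a $W^s_q$ function across
$x_2=0$ is in $W^s_q$ if its trace vanishes. The even reflection is in $W^s_q$ if $s\le1$, or if
the trace of its $x_2$-derivative vanishes.
\end{itemize}

\subsection{Reformulation in the reference configuration}
From now on all functions are written in Lagrangian coordinates, with
$(\nabla v)_{ij}=\partial_jv_i$. Set
\begin{gather*}
F=\I+\int_0^t\nabla v\,d\tau,\qquad A=F^{-1},\qquad J=\det F,\qquad n_A=\frac{A^\top n}{|A^\top n|},\\
\nabla_Ac=A^\top\nabla c,\qquad \Div_Av=\tr(\nabla v\,A),\qquad
(\Div_A\sigma)_i=\sum_{j,k}A_{kj}\partial_k\sigma_{ij}.
\end{gather*}
A solution is always required to have $J>0$. The vector $JA^\top n=(\operatorname{cof}F)n$
involves only tangential derivatives. So if $\jump v=0$, this vector and $n_A$ do not jump across
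$\Sigma$. With an elastic modulus $\mu_s$, the stresses are
\begin{align*}
\sigma_f&=-\pi\I+\nu_f\big(\nabla v\,A+(\nabla v\,A)^\top\big),\\
\sigma_s&=-\pi\I+\mu_s\big(g^{-2}FF^\top-\I\big)+\nu_s(\nabla v+\nabla v^\top)F^\top .
\end{align*}
Apart from \eqref{odes} and the mechanical end conditions, the model reads
\begin{equation}\label{sys}
\begin{alignedat}{2}
\rho\pt v=\Div_A\sigma,\qquad \Div_Av&=\kappa c&\quad&\text{in }\dot\Omega,\\
\pt c-D\Div_A\nabla_Ac&=-(\beta+\kappa c)c&&\text{in }\dot\Omega,\\
\jump v=0,\qquad\jump\sigma n_A=0,\qquad D\nabla_Ac\cdot n_A&=\zeta\jump c&&\text{on both sides of }\Sigma,\\
\nabla_Ac\cdot n_A&=0&&\text{on }\dot G\cup S,\\
v|_S=0,\qquad (v,c)|_{t=0}&=(v^0,c^0).
\end{alignedat}
\end{equation}
Since $\pt J=J\Div_Av=\kappa cJ$, the ordinary differential equations \eqref{odes} are solved by
\begin{equation}\label{J}
J=\exp\Big(\kappa\int_0^tc\,d\tau\Big),\qquad g=J^{1/3},\qquad c^*=\frac\beta\kappa\Big(1-\frac1J\Big).
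\end{equation}
We therefore substitute $g=J^{1/3}$ in $\sigma_s$ and seek $w=(v,\pi,c)$ in
$\E=\E_v\times\E_\pi\times\W^2(\dot\Omega)$, where
\begin{align*}
\E_v&=\{v\in\W^2(\dot\Omega)^3:\ \jump v=0,\ v|_S=0\},\\
\E_\pi&=\{\pi\in L^q(W^1_q(\dot\Omega)):\ \jump\pi\in\W^{1-1/q}(\Sigma),\ \pi|_G\in\W^{1-1/q}(\dot G)\}.
\end{align*}
By \eqref{J}, $g,c^*\in W^1_q(W^1_q(\Omega_s))$, so this is the solution class of \cite{AL}. In
${}_0\E$ the functions $v$, $c$, $\jump\pi$ and $\pi|_G$ vanish at $t=0$. The initial data lie in
$X_\gamma=W^{2-2/q}_q(\dot\Omega)^4$ and must satisfy
\begin{equation}\label{comp}
\begin{gathered}
\Div v^0=\kappa c^0,\quad (v^0)'|_G=0,\quad v^0|_S=0,\quad\jump{v^0}=0,\quad
n\times\jump{\nu(\nabla v^0+\nabla v^{0\top})}n=0,\\
D\partial_nc^0=\zeta\jump{c^0}\ \text{ on both sides of }\Sigma,\qquad
\partial_nc^0=0\ \text{ on }\dot G\cup S .
\end{gathered}
\end{equation}
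The outflow conditions, and their variant with the undeformed tangent plane, are
\begin{align}
v\times n_A=0,\qquad n_A\cdot\sigma n_A=0\qquad&\text{on }\dot G,\label{moving}\\
v'=0,\qquad n_A\cdot\sigma n_A=0\qquad&\text{on }\dot G.\label{flat}
\end{align}
Theorem 2.1 of \cite{AL} asserts the unique solvability in $\E$ of the model \eqref{sys},
\eqref{moving}, for $T<T_0(\norm{(v^0,c^0)}_{X_\gamma})$.

\begin{theorem}\label{thm:false}
Let $(v^0,c^0)\in X_\gamma$ with $c^0\ge0$ and $c^0\not\equiv0$, and let $T>0$. Then no solution
$w\in\E$ of \eqref{sys} satisfies \eqref{moving}, and none satisfies \eqref{flat}.
\end{theorem}

\begin{remark}
The hypotheses in \cite{AL} have $\Div v^0=0$ in place of $\Div v^0=\kappa c^0$ and omit
$\partial_nc^0|_S=0$. The Lagrangian system printed there also differs from the pull-back
\eqref{sys}, \eqref{moving} of the model in some signs and factors, and by a summand $-v$ in its
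term $\mathbf H^2$. Read literally, the statement already fails for $v^0=0$, $c^0\equiv1$, which
violate the divergence equation at $t=0$. Theorem \ref{thm:false} shows that correcting these
slips does not help. It applies to
\[
v^0=0,\qquad c^0_s=0,\qquad 0\le c^0_f\in C_c^\infty(\Omega_f),\quad c_f^0\not\equiv0,
\]
and these data satisfy both \eqref{comp} and the hypotheses of \cite{AL}.
\end{remark}

To state the corrected theorem, fix any sufficiently small $\varepsilon>0$. On the
$\varepsilon$-collar of $\Gamma$ in $G_s$ use as coordinates the arc length $s$ on $\Gamma$ and the
distance $r$ from $\Gamma$. Fix $\eta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near
$0$, and $\psi\in C_c^\infty((0,1)^2)$ with integral $1$. For a function $\vartheta(t,s)$, extended
by zero to $t<0$, define
\begin{equation}\label{ext}
(\mathcal E\vartheta)(t,s,r)=\eta(r)\iint\vartheta(t-r^2\tau,s-r\xi)\,\psi(\tau,\xi)\,d\tau\,d\xi .
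\end{equation}
The additional unknown is
\[
\theta=(\theta_0,\theta_1,\theta_2)\in\Theta:=\Wo^{1-2/q}(\partial S)\times
\Wo^{1-2/q}(\partial\Sigma)\times\Wo^{1-2/q}(\partial\Sigma)^2 .
\]
Let $(a_\theta,b_\theta)$ equal $(r\mathcal E(\theta_0n),0)$ on the collar of $\partial S$,
$(r\mathcal E\theta_2,\mathcal E\theta_1)$ on the collar of $\partial\Sigma$, and zero elsewhere on
$G$. The corrected end conditions are
\begin{equation}\label{relaxed}
v'=a_\theta,\qquad n_A\cdot\sigma n_A=b_\theta\qquad\text{on }\dot G .
\end{equation}
They coincide with \eqref{flat} on all of $G_f$, and on $G_s$ outside the collar.

\begin{theorem}\label{thm:main}
Let $q>5$ and let $(v^0,c^0)\in X_\gamma$ satisfy \eqref{comp}. There is $T_0>0$, depending on the
data only through $\norm{(v^0,c^0)}_{X_\gamma}$, such that for $0<T<T_0$ the problem \eqref{sys},
\eqref{relaxed} has exactly one solution $(w,\theta)\in\E\times\Theta$. If $c^0\ge0$, then $c\ge0$.
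\end{theorem}

In particular, for $T<T_0$ the problem \eqref{sys}, \eqref{flat} has at most one solution in $\E$,
and it has one if and only if $\theta=0$.

\subsection{Linearization}
Let $\bS(u,\pi)=-\pi\I+\nu(\nabla u+\nabla u^\top)$. The two-phase Stokes operator with outflow
conditions is
\[
L(u,\pi)=\big(\rho\pt u-\Div\bS,\ \ \Div u,\ \ \jump\bS n,\ \ u'|_G,\ \ \bS_{22}|_G\big).
\]
Put $V=\{\phi\in W^1_{q'}(\Omega):\phi|_G=0\}$. Let $\F_1$ be the Banach space of all
$(f,d,h,a,b)$ with
\begin{gather*}
f\in L^q(L^q(\Omega))^3,\qquad d\in L^q(W^1_q(\dot\Omega))\cap{}_0W^1_q(V^*),\qquad
d|_G,\ b\in\Wo^{1-1/q}(\dot G),\\
h\in\Wo^{1-1/q}(\Sigma)^3,\qquad a\in\Wo^{2-1/q}(\dot G)^2,\qquad
\jump a|_{\partial\Sigma}=0,\qquad a|_{\partial S}=0 .
\end{gather*}
Then $L:{}_0\E_v\times{}_0\E_\pi\to\F_1$ is bounded, by (F2) and because
$\int_\Omega\phi\Div u=-\int_\Omega u\cdot\nabla\phi$ for $\phi\in V$. On $\dot G$ set
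\[
k=d-\nabla'\cdot a,\qquad B=(b-2\nu k)\I_2+\nu(\nabla'a+\nabla'a^\top).
\]
By (F2), the \emph{defect}
\begin{equation}\label{defect}
\delta(f,d,h,a,b)=\big(k|_{\partial S},\ \ \jump k|_{\partial\Sigma},\ \
(h'-\jump Bn)|_{\partial\Sigma}\big)
\end{equation}
is a bounded linear map $\F_1\to\Theta$.

\begin{theorem}\label{thm:stokes}
For every $T>0$, $L$ is an isomorphism from ${}_0\E_v\times{}_0\E_\pi$ onto $\ker\delta$.
\end{theorem}

\begin{theorem}\label{thm:heat}
For every $T>0$, the map $c\mapsto(\pt c-D\Delta c,\,D\partial_nc)$ is an isomorphism from
$\Wo^2(\dot\Omega)$ onto $\F_2=L^q(L^q(\Omega))\times\prod_X\Wo^{1-1/q}(X)$, where $X$ runs over the
faces of $\Omega_f$ and those of $\Omega_s$.
\end{theorem}

\begin{remark}
This locates the gap in \cite{AL}. Theorem 2.2 there requires only the last component of
\eqref{defect} to vanish. It admits, for example, the data $(0,t\phi,0,0,0)$ with $\phi$ smooth,
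zero near $\Sigma$ and nonzero on $\partial S$, for which there is no solution. In the proof of
\cite[Theorem 3.1]{AL} the missing condition is deduced from the solution that is being
constructed. The nonlinear iteration then does not enforce the conditions on $\Gamma$.
Separately, the norm of $\E$ controls $n_A$ only in $W^{1-1/q}_q(\dot G)$, one derivative less than
the datum $a$ needs. This is why \eqref{relaxed} is based on \eqref{flat} and not on
\eqref{moving}.
\end{remark}

\section{Model problems on the ring}\label{sec:ring}
Glue $\Omega$ to its mirror image along both ends. The result $M=M_f\cup\tSig\cup M_s$ is a flat
ring with boundary $\tS$, whose charts differ by translations. Put $\dot M=M\setminus\tSig$. Near
a contact line, after a translation and a rotation about $e_2$, the surface $\Sigma$ or $S$ is a
graph $x_3=\omega(x_1,x_2)$ over $x_2\ge0$, with $\omega\in C^3$ and $\partial_2\omega(x_1,0)=0$.
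Hence $\omega(x_1,|x_2|)\in C^{2,1}$. So $\tSig$ and $\tS$ are disjoint closed $C^{2,1}$ surfaces.

We use Ehrling's lemma in the following form.

\begin{lemma}\label{lem:ehrling}
Let $K$ and $\Lambda$ be bounded linear operators on a reflexive Banach space, with $K$ compact
and $\Lambda$ injective. For each $\lambda>0$ there is $C_\lambda$ with
$\norm{Kz}\le\lambda\norm z+C_\lambda\norm{\Lambda z}$.
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $z_j$ with $\norm{Kz_j}>\lambda$ and $\Lambda z_j\to0$. A
subsequence converges weakly, and its limit lies in $\ker\Lambda=\{0\}$. Along it $Kz_j\to0$, a
contradiction.
\end{proof}

\subsection{The two-phase Stokes equations}
Let $Y=W^1_{q'}(M)^*$. Let $\mathbb U$ be the reflexive space of pairs
$(u,\pi)\in\Wo^2(\dot M)^3\times L^q(W^1_q(\dot M))$ with $\jump u=0$, $u|_{\tS}=0$, $\int_M\pi=0$
and $\jump\pi\in\Wo^{1-1/q}(\tSig)$.

\begin{proposition}\label{prop:ring}
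Let $f\in L^q(L^q(M))^3$, $h\in\Wo^{1-1/q}(\tSig)^3$, and
$d\in L^q(W^1_q(\dot M))\cap{}_0W^1_q(Y)$ with $\int_Md=0$. There is exactly one
$(u,\pi)\in\mathbb U$ with
\begin{equation}\label{ring}
\rho\pt u-\Div\bS(u,\pi)=f,\qquad\Div u=d,\qquad\jump{\bS(u,\pi)}n=h .
\end{equation}
\end{proposition}
\begin{proof}
For zero data, testing with $u$ gives $u=0$. Then $\pi$ is constant on $M$, hence zero. It remains
to show that the bounded map $(u,\pi)\mapsto(f,d,h)$ has closed and dense range.

A small piece of a $C^{2,1}$ graph can be completed to a closed $C^{2,1}$ surface. So near each of
its points, $\overline M$ with its interface coincides with a configuration in $\R^3$ to which
Theorem \ref{thm:MS} applies. Fix a finite smooth partition of unity subordinate to these
neighbourhoods. For a member $\chi$ put $Q=u\otimes\nabla\chi+\nabla\chi\otimes u$. Then
$(\chi u,\chi\pi)$ solves \eqref{ring} in that configuration, with data
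\begin{equation}\label{local}
\chi f-\bS(u,\pi)\nabla\chi-\nu\Div Q,\qquad\chi d+u\cdot\nabla\chi,\qquad\chi h+\jump\nu Qn .
\end{equation}

\textbf{Closed range.} Let $K$ be the compact embedding
\[
Z:=L^q(M)^3\times W^2_q(\dot M)^3\times\Big\{\pi\in W^1_q(\dot M):\int_M\pi=0\Big\}
\hookrightarrow Y^3\times W^1_q(\dot M)^3\times L^q(M).
\]
Apply Theorem \ref{thm:MS} to \eqref{local}, sum over $\chi$, and read off $\jump\pi$ from the
interface condition. This gives
\begin{equation}\label{apriori}
\norm{(u,\pi)}_{\mathbb U}\le C\big(\norm{(f,d,h)}+\norm{K(\pt u,u,\pi)}_{L^q(0,T)}
+\norm u_{\W^{1-1/q}(\tSig)}\big).
\end{equation}
Define $\Lambda:Z\to L^q(M)^3\times Y\times L^q(\tSig)^3\times L^q(M)^3$ by
\[
\Lambda(z,u,\pi)=\Big(\rho z-\Div\bS(u,\pi),\ \ \phi\mapsto-\int_Mz\cdot\nabla\phi,\ \
\jump{\bS(u,\pi)}n,\ \ u\Big).
\]
If $\Lambda(z,u,\pi)=0$, then $u=0$, $\jump\pi=0$ and $z=-\nabla\pi/\rho$. We may take
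$\phi=\pi$, since $q\ge q'$, and obtain $\int_M|\nabla\pi|^2/\rho=0$. Thus $\Lambda$ is injective.
For a solution, $\Lambda(\pt u,u,\pi)=(f,\pt d,h,u)$. Apply Lemma \ref{lem:ehrling} at almost every
time and absorb the small term in \eqref{apriori}:
\[
\norm{(u,\pi)}_{\mathbb U}\le C\big(\norm{(f,d,h)}+\norm u_{L^q(L^q(M))}+\norm u_{\W^{1-1/q}(\tSig)}\big).
\]
The last two terms are norms of compact operators on $\mathbb U$, because
$u|_{\tSig}\in\W^{2-1/q}$. By uniqueness, a second use of Lemma \ref{lem:ehrling} removes them.
Hence the range is closed.

\textbf{Dense range.} By one-sided mollification in time, it suffices to treat data that are
smooth in $t$ with values in $L^q\times W^1_q\times W^{1-1/q}_q$ and vanish near $t=0$. The weak
form of \eqref{ring} is $\Div u=d$ together with
\[
\int_M\big(\rho\pt u\cdot\varphi+\bS(u,\pi):\nabla\varphi\big)
=\int_Mf\cdot\varphi-\int_{\tSig}h\cdot\varphi,\qquad\varphi\in H^1_0(M)^3 .
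\]
The ring is connected and a finite union of Lipschitz domains. So the divergence has a bounded
right inverse from the mean-free functions in $L^2(M)$ to $H^1_0(M)^3$
\cite[Section III.3]{Galdi}. Use it to reduce to $d=0$, solve in the solenoidal fields by Korn's
inequality and Lions' theorem, and recover the pressure by the closed range theorem. The same
applies to all time derivatives of the data. We obtain a weak solution that vanishes near $t=0$
and satisfies, for $p=2$,
\begin{equation}\label{boot}
(u,\pi)\in C^\infty\big([0,T];W^1_p(M)^3\times L^p(M)\big).
\end{equation}
Suppose \eqref{boot} holds for some $p\in[2,q]$, $p\ne3$. Then the data \eqref{local} and all their
time derivatives are admissible in Theorem \ref{thm:MS} with exponent $p$. Weak solutions are
unique up to a spatially constant pressure, by the energy identity. Hence $(u,\pi)$ is smooth in
time with values in $W^2_p(\dot M)^3\times W^1_p(\dot M)$. By Sobolev's embedding we may use this
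successively with $p=2$, $p=\min(6,q)$ and $p=q$. Thus $(u,\pi)\in\mathbb U$.
\end{proof}

\subsection{The heat equation}
\begin{proposition}\label{prop:ringheat}
For $i\in\{f,s\}$, the map $c\mapsto(\pt c-D\Delta c,D\partial_nc)$ is an isomorphism from
$\Wo^2(M_i)$ onto $L^q(L^q(M_i))\times\Wo^{1-1/q}(\partial M_i)$.
\end{proposition}
\begin{proof}
Injectivity follows by testing with $c$. Multiplication by $\chi$ produces the commutators
$-2D\nabla\chi\cdot\nabla c-Dc\Delta\chi$ and $Dc\,\partial_n\chi$, which are compact from $\W^2$
to the data space. So Theorem \ref{thm:DHP} and Lemma \ref{lem:ehrling} show that the range is
closed. For data that are smooth in time and vanish near $t=0$, Lions' theorem gives a weak
solution in $C^\infty([0,T];H^1(M_i))$. The bootstrap above, now with Theorem \ref{thm:DHP}, puts
it in $\Wo^2(M_i)$.
\end{proof}

\section{General bounded cylindrical domains}\label{sec:cyl}
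A vector field $u$ on $M$, $\tSig$ or $\tS$ has \emph{outflow parity} if $u'$ is odd and $u_2$ is
even under the reflection of $M$. For $u\in\W^2(\dot M)^3$ this implies $u'=0$ and
$\partial_2u_2=0$ on $\dot G$.

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
\textbf{Necessity.} Let $(f,d,h,a,b)=L(u,\pi)$. For almost every $t$, $\nabla u$ and $\pi$ are
continuous on the closure of each phase. On $\dot G$ we have $k=\partial_2u_2$ and
$\pi=2\nu k-b$, so $B$ is the block $(\bS_{ij})_{i,j\in\{1,3\}}$. Along $\Gamma$ the vector $e_2$ is
tangent to $S$ and $\Sigma$. Therefore $u|_S=0$, $\jump u=0$ and $\jump\bS n=h$ make the three
components of \eqref{defect} vanish.

\textbf{Uniqueness.} If $L(u,\pi)=0$, then $\bS n\cdot u=0$ on $G$, and testing with $u$ gives
$u=0$. Then $\nabla\pi=0$ and $\pi|_G=0$, so $\pi=0$.

\textbf{Reduction.} Let the data lie in $\ker\delta$. By (F2), applied in each phase, choose
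$y\in\Wo^2(\dot\Omega)^3$ and $\phi\in\Wo^2(\dot\Omega)$ with
\[
y'=a,\qquad\partial_2y_2=k,\qquad\partial_2\phi=2\nu k-b\qquad\text{on }\dot G .
\]
Then $p=\partial_2\phi\in{}_0\E_\pi$. Both $a$ and $k$ vanish on $\partial S$ and have no jump on
$\partial\Sigma$. By (F3), the traces $y|_S$ and $\jump y$ therefore extend with outflow parity to
elements of $\Wo^{2-1/q}(\tS)^3$ and $\Wo^{2-1/q}(\tSig)^3$. Lift them to
$\tilde y\in\Wo^2(M_s)^3$ by (F2), and symmetrize $\tilde y$ so that it has outflow parity. Then
$z=y-\mathbf 1_{\Omega_s}\tilde y$ lies in ${}_0\E_v$, and still $z'=a$ and $\partial_2z_2=k$ on
$\dot G$. Subtracting $L(z,p)\in\ker\delta$, we may assume that
\[
a=0,\qquad b=0,\qquad d|_G=0,\qquad\text{and hence}\qquad h'|_{\partial\Sigma}=0 .
\]

\textbf{Reflection.} Extend $f$ and $h$ with outflow parity, and extend $d$ oddly. By (F3) their
spatial regularity is preserved. Moreover $\int_Md=0$. Also $d\in{}_0W^1_q(Y)$, because $d$ pairs
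only with the odd part of a test function, and that part restricts to an element of $V$.
Proposition \ref{prop:ring} gives a solution $(u,\pi)$. By its uniqueness, $u$ has outflow parity
and $\pi$ is odd. So $u'$, $\partial_2u_2$ and $\pi$ vanish on $\dot G$, and the restriction to
$\Omega$ is the desired solution. The inverse is bounded by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
The two phases decouple, and testing with $c$ gives uniqueness. By (F2) we may assume that the
datum on $G_i$ is zero. Reflect the other data evenly, using (F3), and apply Proposition
\ref{prop:ringheat}. The solution is even by uniqueness, so $\partial_2c=0$ on $G_i$.
\end{proof}

\begin{proposition}\label{prop:iso}
For every $T>0$, the operator
\[
\sL(v,\pi,c,\theta)=\big(L(v,\pi)-(0,\kappa c,0,a_\theta,b_\theta),\ \ \pt c-D\Delta c,\ \ D\partial_nc\big)
\]
is an isomorphism from ${}_0\E\times\Theta$ onto $\F=\F_1\times\F_2$. It commutes with restriction
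to shorter intervals $(0,\tau)$.
\end{proposition}
\begin{proof}
The last claim holds because \eqref{ext} uses only earlier times. By Lemma \ref{lem:ext}, $\sL$ is
bounded. The same lemma gives $\nabla'a_\theta=-\theta_0\,n\otimes n$ on $\partial S$, while
$\nabla'a_\theta=\theta_2\otimes n$ and $b_\theta=\theta_1$ on the solid side of $\partial\Sigma$.
Hence
\[
\delta(0,0,0,a_\theta,b_\theta)=
\big(\theta_0,\ \ -\theta_2\cdot n,\ \ -\nu_s\theta_2-(\theta_1+3\nu_s\,\theta_2\cdot n)n\big).
\]
This is an automorphism of $\Theta$: one reads off in turn $\theta_0$, $\theta_2\cdot n$, the other
component of $\theta_2$, and $\theta_1$. Given data in $\F$, Theorem \ref{thm:heat} determines $c$.
Exactly one $\theta$ then puts $(f,d+\kappa c,h,a+a_\theta,b+b_\theta)$ into $\ker\delta$, and
Theorem \ref{thm:stokes} determines $(v,\pi)$.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlin}
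\subsection{Nonexistence under the outflow conditions}
\begin{lemma}\label{lem:pos}
Let $w\in\E$ solve \eqref{sys} with $c^0\ge0$. Then $c\ge0$. If also $c^0\not\equiv0$, then $c_s>0$
on $(0,T)\times\partial S$.
\end{lemma}
\begin{proof}
Put $\mathcal A=DAA^\top$. The Piola identity $J\Div_Au=\Div(JAu)$ gives
\begin{equation}\label{scalar}
\pt c=\Div(\mathcal A\nabla c)+\mathcal A\nabla(\log J)\cdot\nabla c-(\beta+\kappa c)c .
\end{equation}
The conormal derivative $\mathcal A\nabla c\cdot n$ is zero on $\dot G\cup S$ and equals
$\zeta|A^\top n|\jump c$ on either side of $\Sigma$. By (F1) and \eqref{J}, we may regard
\eqref{scalar} as a linear, uniformly parabolic equation with bounded coefficients. Test it with
$c^-=\min(c,0)$. Both $(c_s-c_f)c_f^-$ and $(c_f-c_s)c_s^-$ are at most $c_f^-c_s^-$, so the
interface terms are at most $C\int_\Sigma c_f^-c_s^-$. The trace inequality
$\norm u^2_{L^2(\Sigma)}\le\lambda\norm{\nabla u}_2^2+C_\lambda\norm u_2^2$ with small $\lambda$ and
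Gronwall's lemma give $c^-=0$.

Suppose that $c_i(t_0,x_0)=0$, where $0<t_0<T$ and $x_0\in\partial\Omega_i$. Suppose also that the
conormal derivative of $c_i$ vanishes near $x_0$ for $t<t_0$. We claim that $c_i=0$ on
$(0,t_0)\times\Omega_i$. Near $x_0$ the domain $\Omega_i$ lies above a Lipschitz graph. Flatten the
graph by a shear, which has Jacobian one, and reflect $c_i$ evenly. The result is a nonnegative
weak solution, in a full neighbourhood of $x_0$, of an equation as in Theorem \ref{thm:AS}. That
theorem, applied there and then in $\Omega_i$, proves the claim.

Now let $c_s(t_0,x_0)=0$ with $x_0\in\partial S$. By the claim, $c_s=0$ for $t<t_0$. The interface
conditions then force both $c_f$ and its conormal derivative to vanish on $\Sigma$. By the claim
again, $c_f=0$ for $t<t_0$. Hence $c^0\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $w\in\E$ solve \eqref{sys}. By (F1), $\nabla v$ is continuous on
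$[0,T]\times\overline{\Omega_s}$. Fix $x_0\in\partial S$, let $n$ be the normal of $S$ at $x_0$, and
put $m(t)=F(t,x_0)n$. Then $m(0)=n$ and $\dot m=\partial_nv(t,x_0)$. Since $v=0$ on $S$, the matrix
$F(t,x_0)$ is the identity on the tangent plane of $S$. Therefore
\[
J(t,x_0)=m(t)\cdot n .
\]
Because $S\perp G$, the points $x_0-rn$ lie in $G_s$ for small $r>0$. At these points
\eqref{moving} gives $v\cdot Fn=0$, as $A^\top e_2\cdot Fn=e_2\cdot n=0$. Divide by $r$ and let
$r\to0$, using $v(t,x_0)=0$. We get $\dot m\cdot m=0$, so $|m|=1$ and $J(t,x_0)\le1$. In the same
way \eqref{flat} gives $\dot m\cdot n=0$ and $J(t,x_0)=1$. But \eqref{J} and Lemma \ref{lem:pos}
give $J(t,x_0)>1$ for $t>0$.
\end{proof}

\subsection{Well-posedness of the corrected problem}
With $\bS=\bS(v,\pi)$, the problem \eqref{sys}, \eqref{relaxed} consists of the initial conditions
and the equation $\sL(w,\theta)=\sN(w)=(N_1,\dots,N_7)$, where
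\begin{gather*}
N_1=\Div_A\sigma-\Div\bS,\qquad N_2=\tr\big(\nabla v(\I-JA)\big)+\kappa(J-1)c,\\
N_3=\jump\bS n-\jump\sigma n_A,\qquad N_4=0,\qquad N_5=\bS_{22}-n_A\cdot\sigma n_A,\\
N_6=D(\Div_A\nabla_Ac-\Delta c)-(\beta+\kappa c)c,\qquad
N_7=D(\partial_nc-\nabla_Ac\cdot n_A)+\mathbf 1_\Sigma\,\zeta\jump c .
\end{gather*}
In this subsection all spaces are taken over the interval $(0,1)$. For $T<1$ we define $\sN_T$ by
three changes in $\sN$. The matrix $F$ is evaluated at time $\min(t,T)$ wherever it occurs. So is
$\jump c$ in $N_7$. The term $(\beta+\kappa c)c$ is multiplied by $\mathbf 1_{(0,T)}$. Thus
$\sN_T=\sN$ on $(0,T)$. Let $N^0=(0,\dots,0,\mathbf 1_\Sigma\,\zeta\jump{c^0})$ and
$\alpha=\min\big(\frac1q,\frac12-\frac5{2q}\big)$.

\begin{proposition}\label{prop:small}
For $R>0$ there are $T_R,C_R>0$ with the following property. If $T<T_R$, then $\sN_T-N^0$ maps
$\{w\in\E:\norm w\le R,\ c(0)=c^0\}$ into $\F$, with supremum and Lipschitz constant at most
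$C_RT^\alpha$.
\end{proposition}
\begin{proof}
Call a function of $w$ \emph{bounded} in a space if its supremum and Lipschitz constant are at most
$C_R$, and \emph{small} if they are at most $C_RT^\alpha$. A continuous bilinear product of a small
and a bounded function is small.

\textbf{Coefficients.} The space $\mathbb M=C^{1/2}([0,1];W^1_q(\dot\Omega))$ is a Banach algebra
and multiplies $L^q(W^1_q(\dot\Omega))$. It also multiplies $\W^{1-1/q}(X)$ on each face $X$.
Indeed, $W^{1-1/q}_q(X)$ is an algebra, and the H\"older exponent $\frac12$ exceeds the time
regularity $\frac12-\frac1{2q}$. For the stopped matrix $F$, H\"older's inequality gives
\[
\norm{F(t)-F(\tau)}_{W^1_q}\le|t-\tau|^{1/2}\,T^{1/2-1/q}\norm{\nabla v}_{L^q(W^1_q)} .
\]
Since $F-\I$ is linear in $v$, it is small in $\mathbb M$. For small $T_R$, power series in
$\mathbb M$ show the same for $A-\I$, $J-1$, $J^{-2/3}-1$ and $n_A-n$. For the last one, extend $n$
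to a $C^1$ field and write $n_A=(1+n\cdot(AA^\top-\I)n)^{-1/2}A^\top n$. All these coefficients
vanish at $t=0$.

\textbf{Products.} The entries of $\sigma-\bS$, $\nabla_Ac-\nabla c$ and $N_2$ are sums of products
of such a small coefficient with one of $1$, $c$, $\partial_jc$, $\partial_jv_i$. So they are small
in $L^q(W^1_q(\dot\Omega))$, and by (F2) their traces on each face are small in $\Wo^{1-1/q}$. Hence
\[
N_1=\Div(\sigma-\bS)+(\Div_A-\Div)\sigma
\]
is small in $L^q(L^q)$. The same holds for $N_6$, whose reaction term gains $T^{1/q}$ by (F1). By
the definition of $\E_\pi$, the traces $\jump\bS$ and $\bS|_G$ are bounded in $\W^{1-1/q}$.
Therefore $N_3=\jump{\bS-\sigma}n_A+\jump\bS(n-n_A)$ is small in $\Wo^{1-1/q}$, and likewise $N_5$
and the first term of $N_7$. By (F1), the function $c(\min(t,T))-c^0$ is small in
$C^{1/2}([0,1];C(\overline{\Omega_i}))\cap C([0,1];C^1(\overline{\Omega_i}))$. So its jump is small
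in $\Wo^{1-1/q}(\Sigma)$.

\textbf{The divergence.} It remains to estimate $N_2$ in ${}_0W^1_q(V^*)$. The stopped $F$ is still
a gradient, so the Piola identity holds. The normal component $JAv\cdot n=v\cdot JA^\top n$ vanishes
on $S$ and does not jump across $\Sigma$. Hence
\[
\int_\Omega N_2\,\phi=\int_\Omega\big((JA-\I)v\cdot\nabla\phi+\kappa(J-1)c\,\phi\big),\qquad\phi\in V .
\]
Both $(JA-\I)v$ and $(J-1)c$ vanish at $t=0$. Their time derivatives are small in $L^q(L^q)$ by the
product rule and (F1), because $J$ and $JA$ are polynomials in $F$ and
$\pt F=\mathbf 1_{(0,T)}\nabla v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Initial data.} By (F1), choose $(v^\flat,c^\flat)\in\W^2(\dot\Omega)^4$ with initial value
$(v^0,c^0)$. The traces $\jump{v^\flat}$ and $v^\flat|_S$ vanish at $t=0$. Subtracting their lifts
(F2) in $\Omega_s$, we may assume $v^\flat\in\E_v$. Extend the normal of $\tSig$ to a $C^1$ field
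$\tilde n$ on $\overline M$, and symmetrize it so that $\tilde n_2=0$ on $G$. In both phases set
\[
\pi^\flat=2\nu_s\Div v^\flat+2(\nu-\nu_s)\,\tilde n\cdot(\nabla v^\flat)\tilde n,
\qquad w^\flat=(v^\flat,\pi^\flat,c^\flat)\in\E .
\]
Since $\jump{\Div v^\flat}=n\cdot\jump{\nabla v^\flat}n$, we have
$n\cdot\jump{\bS(v^\flat,\pi^\flat)}n=0$. On $\dot G$ the condition $(v^0)'=0$ gives
$\tilde n\cdot(\nabla v^0)\tilde n=0$ and $\partial_2v^0_2=\Div v^0$, and the latter vanishes on
$G_f$. So $\bS_{22}(v^\flat,\pi^\flat)|_G=0$ at $t=0$. Together with \eqref{comp}, this shows that
$N^0-\sL(w^\flat,0)\in\F$. Let $x^0\in{}_0\E\times\Theta$ be its preimage under $\sL$. All these
constructions are linear and bounded, so
\[
\norm{w^\flat}+\norm{x^0}+2\le R:=C\norm{(v^0,c^0)}_{X_\gamma}+2 .
\]

\textbf{Existence.} Let $\mathcal B$ be the closed ball of radius $2$ about $x^0$ in
${}_0\E\times\Theta$. For $x=(\tilde w,\theta)\in\mathcal B$ put
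\[
\Psi(x)=x^0+\sL^{-1}\big(\sN_T(w^\flat+\tilde w)-N^0\big).
\]
Choose $T_0\le\min(1,T_R)$ with $\norm{\sL^{-1}}C_RT_0^\alpha\le\frac12$, and let $T<T_0$. By
Proposition \ref{prop:small}, $\Psi$ is a contraction of $\mathcal B$, and its fixed point $x$
satisfies $\norm{x-x^0}\le1$. Then $(w^\flat,0)+x$ solves \eqref{sys}, \eqref{relaxed} on $(0,T)$.

\textbf{Uniqueness.} Consider any solution in $\E\times\Theta$ over $(0,T)$. The stress conditions
at $t=0$ show that $\jump\pi$ and $\pi|_G$ have the same initial values as the traces of
$\pi^\flat$. So the solution has the form $(w^\flat,0)+\bar x$, and by reflection in time and a
cut-off we may extend $\bar x$ to an element of ${}_0\E\times\Theta$ over $(0,1)$. Let
$z=\bar x-x$, extended by zero to negative times. Let $t_*\le T$ be maximal with $z=0$ on
$(0,t_*)$, and suppose $t_*<T$.

Translations are strongly continuous on these spaces. Hence $y=x+z-z(\cdot-\tau)$ lies in
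$\mathcal B$ for small $\tau\in(0,T-t_*)$, and $y=\bar x$ on $(0,t_*+\tau)$. On that interval
$\bar x$ solves the equation and $\sL$ is injective, by Proposition \ref{prop:iso}. So
$\Psi(y)=\bar x$ there, and the same holds for all iterates $\Psi^j(y)$. They converge to $x$, which
contradicts the maximality of $t_*$.

The assertion on the sign of $c$ is contained in Lemma \ref{lem:pos}.
\end{proof}

\appendix
\section{Extension from the contact lines}\label{app:ext}
The operator \eqref{ext} is a parabolic version of Gagliardo's extension \cite{Gagliardo}.

\begin{lemma}\label{lem:ext}
The operators $\mathcal E:\Wo^{1-2/q}(\Gamma)\to\Wo^{1-1/q}(G_s)$ and
$r\mathcal E:\Wo^{1-2/q}(\Gamma)\to\Wo^{2-1/q}(G_s)$ are bounded. On $\Gamma$ one has
$\mathcal E\vartheta=\vartheta$, $r\mathcal E\vartheta=0$ and $\partial_r(r\mathcal E\vartheta)=\vartheta$.
\end{lemma}
\begin{proof}
Let $U$ be the double integral in \eqref{ext}. With $\norm\cdot_q$ the norm of
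$L^q((0,T)\times\Gamma)$, put
\[
\omega(r)=\int_0^1\!\!\int_0^1\norm{\vartheta(\cdot-r^2\tau,\cdot-r\xi)-\vartheta}_q\,d\tau\,d\xi .
\]
Split the increment into a temporal and a spatial one, and substitute $r^2\tau$ and $r\xi$
respectively for $r$. The Slobodeckij norms then give
\begin{equation}\label{modulus}
\int_0^\varepsilon r^{1-q}\omega(r)^q\,dr\le C\norm\vartheta^q_{\Wo^{1-2/q}(\Gamma)} .
\end{equation}
For $(i,j,l)\neq0$, the function $r^{2i+j+l}\pt^i\partial_s^j\partial_r^lU$ is an integral of the
same form as $U$, with a kernel of mean zero. Its norm $\norm\cdot_q$ is thus at most $C\omega(r)$.

For $y\in\R^2$ with $y_2>0$, let $Z_j(t,s,y)=y_j(\mathcal E\vartheta)(t,s,|y|)$. At $|y|=r$, the
norms $\norm\cdot_q$ of $\pt Z_j$ and of the spatial derivatives of $Z_j$ up to order two are at
most $C(r^{-1}\omega(r)+\norm\vartheta_q)$. Integration in polar coordinates and \eqref{modulus}
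bound $Z_j$ in $\Wo^2$. On $\{y_2=0,\ y_1=r>0\}$ we have $Z_1=r\mathcal E\vartheta$ and
$\partial_{y_2}Z_2=\mathcal E\vartheta$, so the trace theorem gives both bounds. The values on
$\Gamma$ follow from $\norm{U-\vartheta}_q+\norm{r\partial_rU}_q\le C\omega(r)\to0$ as $r\to0$.
\end{proof}

\section{Results quoted from the literature}\label{app:known}
None of these results involves a contact line. In the first two, $2\le p<\infty$, $p\ne3$, and the
spaces $\W^s$ are formed with $p$ in place of $q$.

\begin{theorem}[Maryani--Saito {\cite[Theorem 2.8]{MS}}; cf.\ {\cite[Section 8.1]{PS}}]\label{thm:MS}
Let $O\subset\R^3$ be a bounded $C^{2,1}$ domain, divided into two subdomains by a closed $C^{2,1}$
surface $\Sigma_O\subset O$. Let $f\in L^p(L^p(O))^3$, $h\in\Wo^{1-1/p}(\Sigma_O)^3$, and
$d\in L^p(W^1_p(O\setminus\Sigma_O))\cap{}_0W^1_p(W^1_{p'}(O)^*)$ with $\int_Od=0$. Then
\eqref{ring}, with $\jump u=0$ and $u|_{\partial O}=0$, has a solution
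$u\in\Wo^2(O\setminus\Sigma_O)^3$, $\nabla\pi\in L^p(L^p(O\setminus\Sigma_O))^3$. These two norms are
bounded by a constant times the norm of the data.
\end{theorem}

The standing assumption of \cite{MS} on the weak transmission problem holds in bounded domains, as
recorded in Section 1.2 there. That paper takes $d$ and an extension of $h$ in
$H^{1/2}_p(L^p)\cap L^p(W^1_p)$, with $d$ the weak divergence of a field in $W^1_p(L^p)$. The data
above have this form, by the mixed derivative embedding, the lift in (F2), and the weak Neumann
problem for the Laplacian.

\begin{theorem}[Denk--Hieber--Pr\"uss \cite{DHP}]\label{thm:DHP}
For a bounded $C^2$ domain $O$ and a constant $D>0$, the map
$c\mapsto(\pt c-D\Delta c,D\partial_nc)$ is an isomorphism from $\Wo^2(O)$ onto
$L^p(L^p(O))\times\Wo^{1-1/p}(\partial O)$.
\end{theorem}

The last result is the strong maximum principle that follows from the parabolic Harnack inequality.

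\begin{theorem}[Aronson--Serrin \cite{AS}]\label{thm:AS}
Let $O$ be a domain, and let $u\ge0$ be a weak solution of
$\pt u=\Div(\mathcal A\nabla u)+b\cdot\nabla u+b_0u$ that is continuous on $(0,t_0]\times O$. Assume
that the coefficients are bounded and measurable and that $\mathcal A$ is uniformly elliptic. If
$u(t_0,x_0)=0$ for some $x_0\in O$, then $u=0$ on $(0,t_0)\times O$.
\end{theorem}

\end{document}
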